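\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\dd}{\,\mathrm d}

\title{A short proof of the turning point principle\\ for liquid Lane--Emden stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liquid Lane--Emden stars are the radial steady states of the Euler--Poisson system with pressure $p=\rho^\gamma-1$, labelled by their central density $\kappa>1$. Lam recently proved a turning point principle for them by following eigenvalues along the family. We give a shorter proof that treats one star at a time. By scaling, the pressure perturbation of the marginal mode has one interior zero for each critical point of the mass below $\kappa$, and completing a square shows that these zeros count the growing modes. The conclusion is also stronger: every turning point is non-degenerate and creates a growing mode, and the number of turning points is always $0$, $1$ or $\infty$. In the node regime, where stability at large central density had been left open, all the stars are radially stable.
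\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Euler--Poisson system and liquid Lane--Emden stars}

A self-gravitating liquid occupying a moving region $\Omega(t)\subset\R^d$, $d\ge3$, is described by
\[
\partial_t\rho+\nabla\cdot(\rho\mathbf u)=0,\qquad
\rho(\partial_t+\mathbf u\cdot\nabla)\mathbf u+\nabla p+\rho\nabla\phi=\mathbf 0\qquad\text{in }\Omega(t),
\]
where $\Delta\phi=4\pi\rho$ in $\R^d$ and $\phi\to0$ at infinity. The pressure is $p=\rho^\gamma-1$ with $\gamma\in[1,2)$. It vanishes on the boundary, which is carried by the flow. A radial steady state therefore solves
\begin{equation}\label{E:hydro}
\partial_y\rho^\gamma=-\rho\,y^{1-d}m,\qquad m(y):=4\pi\int_0^yt^{d-1}\rho(t)\dd t,
\end{equation}
up to the radius at which $\rho=1$. These states are the \emph{liquid Lane--Emden stars}. There is one for each central density $\kappa>1$, and we write $R_\kappa$ and $M_\kappa$ for its radius and mass.

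\subsection{Turning point principles and related literature}

A turning point principle reads the number of growing modes off the curve $\kappa\mapsto(R_\kappa,M_\kappa)$. The idea is due to Zel'dovich and Wheeler, see~\cite{HTWW}. It was proven for Newtonian gaseous stars by Lin and Zeng~\cite{LZ} and for relativistic ones by Had\v zi\'c and Lin~\cite{HL}. For liquid stars, Lam studied radial stability in~\cite{Lam1} and established the principle in~\cite{Lam}. The formulation below, the marginal mode and its boundary identity all come from these two papers.

The proof in~\cite{Lam} is a continuation argument. It shows that the family is analytic, that the eigenvalues are continuous in $\kappa$, and that small stars are stable. It finds the direction of each eigenvalue crossing by compactness, and sums the crossings in a winding formula. The behaviour for large $\kappa$ rests on a Poincar\'e--Bendixson analysis from~\cite{Lam1}. Hao and Xu~\cite{HX} have since used eigenvalue crossing for relativistic liquid stars. We know of no other proof of Lam's theorem.

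Our tools are classical. A liquid star is a polytrope under unit external pressure, an object studied by Ebert~\cite{Ebert}, Bonnor~\cite{Bonnor} and Yabushita~\cite{Yab}. We describe it in Milne's homology variables~\cite{Chandra}, which Chavanis~\cite{Chav1,Chav2} used to write down marginal modes of confined spheres and to locate the onset of instability. Counting the nodes of a zero-frequency solution is Sturm's method~\cite{Simon}, and our completion of the square is a variant of Picone's identity. For self-similar elliptic Dirichlet problems, the growth of the Morse index by one at each turn of the solution curve is known from Nagasaki and Suzuki~\cite{NS} and Korman~\cite{Korman}. Finally, the phase portrait of the Lane--Emden equation, including the monotone approach to the singular solution in high dimensions, goes back to Emden, Fowler, and Joseph and Lundgren~\cite{JL}; see also~\cite{CS}. We reprove the parts we need with a Pohozaev-type function, the Emden--Fowler energy and an invariant triangle.

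\subsection{Informal statement of the main results}

Fix $d\ge3$ and $\gamma\in[1,2)$, and put
\[
\gamma_*:=\frac{2(d-1)}d,\qquad\gamma_\sharp:=\frac{2d}{d+2},\qquad
\cD:=(d-2)^2(2-\gamma)^2-8\bigl(2(d-1)-d\gamma\bigr).
\]
We show that the star of central density $\kappa$ has exactly as many radial growing modes as the mass has critical points in $(1,\kappa)$. The total number of these critical points is as follows.
\[
\begin{array}{c|c|c|c}
\gamma\ge\gamma_*&\gamma_\sharp\le\gamma<\gamma_*&\gamma<\gamma_\sharp,\ \cD<0&\gamma<\gamma_\sharp,\ \cD\ge0\\ \hline
0&1&\infty&0
\end{array}
\]

The counting law has a simple reason. The core of a liquid star is a rescaled copy of a liquid star of smaller central density. Thus a single star contains the whole earlier part of the family, and its Morse index can be computed without varying $\kappa$. None of the continuation steps listed above is needed, and we use no lemma of~\cite{Lam1,Lam}. Beyond elementary facts on ODEs and Sobolev spaces, the only inputs are the spectral theorem and LaSalle's invariance principle, both stated where they are used.

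Section~\ref{S:results} gives the precise statements and Section~\ref{S:proof} the proofs.

\section{Formulation and results}\label{S:results}

\subsection{The liquid Lane--Emden family and the mass--radius curve}

We use the exponents
\begin{equation}\label{E:ab}
a:=\frac{d(\gamma_*-\gamma)}2,\qquad b:=\frac{2-\gamma}2,\qquad\text{which satisfy}\qquad a=db-1,\quad 2a+\gamma=2(d-1)b.
\end{equation}
Let $(\rho_*,m_*)$ solve~\eqref{E:hydro} with $\rho_*(0)=1$, on the maximal interval $[0,S_*)$, $S_*\le\infty$, where $\rho_*>0$. The function $\rho_*$ is $C^1$ on $[0,S_*)$, and is smooth with negative derivative on $(0,S_*)$. It tends to $0$ at $S_*$. Indeed, if $\rho_*\ge\epsilon>0$, then $S_*=\infty$ and $\partial_y\rho_*^\gamma\le-4\pi\epsilon^2y/d$, which is absurd.

\begin{definition}[The family]
For $\kappa>1$ let $S_\kappa:=\rho_*^{-1}(1/\kappa)$. The liquid star of central density $\kappa$ is the solution
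\begin{equation}\label{E:scale}
\rho_\kappa(y)=\kappa\rho_*(\kappa^by),\qquad m_\kappa(y)=\kappa^{-a}m_*(\kappa^by)
\end{equation}
of~\eqref{E:hydro}, restricted to $[0,R_\kappa]$. Its radius and mass are
\begin{equation}\label{E:RM}
R_\kappa=\kappa^{-b}S_\kappa,\qquad M_\kappa=\kappa^{-a}m_*(S_\kappa).
\end{equation}
The \emph{mass--radius curve} $\cC$ is the smooth curve $\kappa\mapsto(R_\kappa,M_\kappa)$. A \emph{turning point} is a critical point of $\kappa\mapsto M_\kappa$.
\end{definition}

Primes on $R$ and $M$ denote derivatives in $\kappa$. We shall see that, in the time $\tau=\ln S_\kappa$, the curve $\cC$ is an orbit of
\begin{equation}\label{E:planar}
\dot R=R-\frac b\gamma MR^{3-d},\qquad\dot M=4\pi R^d-\frac a\gamma M^2R^{2-d}.
\end{equation}
For $\gamma<\gamma_*$ this system has one rest point in the open quadrant,
\[
R_\infty=\Bigl(\frac{\gamma a}{4\pi b^2}\Bigr)^{1/2},\qquad M_\infty=\frac\gamma bR_\infty^{d-2}.
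\]
These are the radius and mass of the singular liquid star $\rho=(R_\infty/y)^{1/b}$. In~\cite{Lam} the same system is written in the coordinates $(R^{1/b},MR^{-a/b})$, and the rest point is called $\mathbf v^*$.

\subsection{The linearised radial operator and the growing-mode count}

A radial displacement $y\mapsto y(1+e^{\lambda t}\chi(y))$ solves the linearised equations~\cite{Lam1} when $\cL_\kappa\chi=-\lambda^2\chi$ and $d\chi+y\partial_y\chi=0$ at $y=R_\kappa$, where
\[
\cL_\kappa\chi:=-\frac{\gamma}{y^{d+1}\rho_\kappa}\partial_y\bigl(\rho_\kappa^\gamma y^{d+1}\partial_y\chi\bigr)+2a\,\frac{\partial_y\rho_\kappa^\gamma}{y\rho_\kappa}\chi.
\]
Let $L_\kappa$ and $H_\kappa$ be the spaces $L^2$ and $H^1$ on $(0,R_\kappa)$ with weight $y^{d+1}\rho_\kappa$. The energy form $Q[\chi,\psi]=\langle\cL_\kappa\chi,\psi\rangle$ on $H_\kappa$ is
\begin{equation}\label{E:Q}
Q[\chi,\psi]:=\int_0^{R_\kappa}\bigl(\gamma\rho_\kappa^\gamma y^{d+1}\partial_y\chi\,\partial_y\psi+2a\,y^d(\partial_y\rho_\kappa^\gamma)\chi\psi\bigr)\dd y+d\gamma R_\kappa^d\chi(R_\kappa)\psi(R_\kappa).
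\end{equation}
As in~\cite{Lam}, an eigenfunction with eigenvalue $\mu$ is a non-zero $\chi\in H_\kappa$ such that $Q[\chi,\psi]=\mu\langle\chi,\psi\rangle_{L_\kappa}$ for all $\psi\in H_\kappa$. Testing with $\psi$ that vanish near $0$ shows that $\chi$ is smooth on $(0,R_\kappa]$, solves $\cL_\kappa\chi=\mu\chi$ there, and obeys the Robin condition at $R_\kappa$.

\begin{definition}[Growing modes, Morse index, marginal mode]
The number $n^u(\kappa)$ of \emph{growing modes} is the number of negative eigenvalues, with multiplicity. The \emph{Morse index} $n^-(\cL_\kappa)$ is the largest dimension of a subspace of $H_\kappa$ on which $Q$ is negative definite. The \emph{marginal mode} is
\[
\nu_\kappa(y):=-\frac{\partial_\kappa m_\kappa(y)}{4\pi y^d\rho_\kappa(y)}.
\]
\end{definition}

The \emph{turning index} $i_\kappa$ of~\cite{Lam} is $1$ if $M'R'>0$ or $M'=0$, and is $0$ if $M'R'<0$ or $R'=0$.

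\subsection{The turning point principle}

The next two theorems contain Theorems~2.7 and~2.8 of~\cite{Lam}, item by item.

\begin{theorem}[Spectrum and marginal mode]\label{T:count}
Let $\kappa>1$.
\begin{enumerate}[(i)]
\item The eigenvalues, repeated according to multiplicity, form a real sequence $\mu_1\le\mu_2\le\cdots\to\infty$, and $n^u(\kappa)=n^-(\cL_\kappa)<\infty$.
\item The marginal mode belongs to $H_\kappa$, and
\begin{equation}\label{E:marg}
Q[\nu_\kappa,\chi]=-\frac{M_\kappa}{4\pi R_\kappa^{d-2}}\,M'(\kappa)\,\chi(R_\kappa)\qquad\text{for all }\chi\in H_\kappa.
\end{equation}
The kernel of $\cL_\kappa$ is trivial if $M'(\kappa)\ne0$, and is the line spanned by $\nu_\kappa$ if $M'(\kappa)=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Turning point principle]\label{T:TPP}
Let $d\ge3$ and $\gamma\in[1,2)$.
\begin{enumerate}[(i)]
\item \emph{(Counting law.)} At every turning point $M''R'>0$, and for every $\kappa>1$
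\begin{equation}\label{E:law}
n^u(\kappa)=\#\{\tilde\kappa\in(1,\kappa):M'(\tilde\kappa)=0\}.
\end{equation}
Thus $n^u$ is constant on intervals without turning points. Across each turning point, $M'R'$ passes from negative to positive, and both $n^u$ and $i_\kappa$ increase by one.
\item \emph{(Threshold and onset.)}
\begin{enumerate}[(a)]
\item If $\gamma\ge\gamma_*$, then $M'>0$ and $n^u=0$ for all $\kappa$.
\item If $\gamma_\sharp\le\gamma<\gamma_*$, or if $\gamma<\gamma_\sharp$ and $\cD<0$, there is a first turning point $\kappa_1$. It is a strict local maximum of the mass, and $R'(\kappa_1)<0$. We have $n^u=0$ on $(1,\kappa_1]$, $n^u=1$ from there up to the next turning point (if any), and $n^u\ge1$ on $(\kappa_1,\infty)$.
\end{enumerate}
Moreover, $\cD<0$ whenever $\gamma\le\gamma_\sharp$ and $d<10$.
\item \emph{(Large central density.)}
\begin{enumerate}[(a)]
\item If $\gamma<\gamma_\sharp$ and $\cD<0$, then $(R_\infty,M_\infty)$ is a stable focus of~\eqref{E:planar}, and $\cC$ spirals into it. There are infinitely many turning points, and $n^u(\kappa)\to\infty$ as $\kappa\to\infty$.
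\item If $\gamma<\gamma_\sharp$ and $\cD\ge0$, then $(R_\infty,M_\infty)$ is a stable node, and $\cC$ converges to it with a limiting tangent direction. For all $\kappa$ we have $R'>0$, $M'>0$ and $n^u=0$.
\item If $\gamma_\sharp\le\gamma<\gamma_*$, then $\cC$ is a simple arc that tends to the origin at both ends. It has exactly one turning point, so $n^u=1$ on $(\kappa_1,\infty)$. For $\gamma=\gamma_\sharp$, with $x=\kappa^{2/(d+2)}$,
\begin{equation}\label{E:explicit}
R_\kappa^2=\frac{d^2}{2\pi}\,\frac{x-1}{x^2},\qquad M_\kappa=\frac{4\pi}d\,xR_\kappa^d,\qquad\kappa_1=\Bigl(\frac{2(d-1)}{d-2}\Bigr)^{(d+2)/2}.
\end{equation}
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
The static criterion of~\cite{Lam} also provides for turning points that are degenerate, or at which a mode is lost. By~(i), neither kind occurs. In~(iii)(b) and~(iii)(c), it is proven in~\cite{Lam} that there are finitely many turning points and that $n^u$ is eventually constant, with an odd value in case~(c). We find the values $0$ and $1$. The first answers the question left open in~\cite[Remark~2.8.3]{Lam}.
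\end{remark}

The four regimes exhaust all parameters, so we can read off the following.

\begin{corollary}[Radial stability]
If $\gamma\ge\gamma_*$, or if $\gamma<\gamma_\sharp$ and $\cD\ge0$, no liquid Lane--Emden star has a radial growing mode. In all other cases a star has one if and only if $\kappa>\kappa_1$.
\end{corollary}

\section{Proof of results}\label{S:proof}

In Section~\ref{S:count} we express the tangent of $\cC$ and the marginal mode in Milne's variables, which gives Theorem~\ref{T:count}. In Section~\ref{S:TPP} we prove the counting law (Proposition~\ref{P:index}) and then count the turning points (Lemmas~\ref{L:arc} and~\ref{L:tail}).

\subsection{Proof of Theorem~\ref{T:count}}\label{S:count}

We drop the subscript $\kappa$ when the star is fixed. Milne's variables are
\begin{equation}\label{E:uv}
u:=\frac{y\partial_ym}m=\frac{4\pi y^d\rho}m>0,\qquad v:=-\frac{y\partial_y\rho}\rho=\frac{m\rho^{1-\gamma}}{\gamma y^{d-2}}>0.
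\end{equation}
By~\eqref{E:scale}, they depend on $(\kappa,y)$ only through $\tau:=\ln(\kappa^by)\in I:=(-\infty,\ln S_*)$. Let a dot denote $\mathrm d/\mathrm d\tau=y\partial_y$. Logarithmic differentiation of~\eqref{E:uv} gives
\begin{equation}\label{E:milne}
\dot u=u(d-u-v),\qquad\dot v=v\bigl(2-d+u+(\gamma-1)v\bigr),
\end{equation}
and $(u,v)\to(d,0)$ as $\tau\to-\infty$. In particular the orbit is not constant, so it never meets a rest point. Put
\[
X:=1-bv,\qquad Y:=u-av.
\]

The surface of the star $\kappa$ lies at $\tau_\kappa:=\ln S_\kappa$. Since $\kappa=1/\rho_*(e^{\tau_\kappa})$, the map $\kappa\mapsto\tau_\kappa$ is an increasing bijection from $(1,\infty)$ onto $I$, with $\kappa\,\mathrm d\tau_\kappa/\mathrm d\kappa=1/v$. Hence~\eqref{E:RM} and~\eqref{E:uv} give, at $\tau=\tau_\kappa$,
\begin{equation}\label{E:surface}
\frac{\kappa R'}R=\frac Xv,\qquad\frac{\kappa M'}M=\frac Yv,\qquad u=\frac{4\pi R^d}M,\qquad v=\frac M{\gamma R^{d-2}}.
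\end{equation}
So $\dot R=RX$ and $\dot M=MY$, which is~\eqref{E:planar}. The turning points are the zeros of $Y$.

\begin{lemma}[Transversality]\label{L:trans}
At every zero of $Y$ we have $\dot Y=2(d-1)uX\ne0$. Consequently $M''R'>0$ at every turning point, and each interval $(1,\kappa]$ contains only finitely many turning points.
\end{lemma}

\begin{proof}
Where $u=av$, equations~\eqref{E:milne} and~\eqref{E:ab} give
\[
\dot Y=u\bigl(2(d-1)-2u-\gamma v\bigr)=u\bigl(2(d-1)-(2a+\gamma)v\bigr)=2(d-1)uX.
\]
If also $X=0$, then $(u,v)=(a/b,1/b)$, which is a rest point of~\eqref{E:milne}. So $X\neq0$. By~\eqref{E:surface}, $M''$ has the sign of $\dot Y$ at a turning point, and $R'$ has the sign of $X$. The last claim holds because the zeros of $Y$ are simple and $Y\to d$ as $\tau\to-\infty$.
\end{proof}

Now fix a star, and set
\[
D\chi:=y^{1-d}\partial_y(y^d\chi)=d\chi+y\partial_y\chi,\qquad P:=\gamma\rho^\gamma,\qquad w:=-2(d-1)\partial_y\rho^\gamma.
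\]
Note that $w>0$ on $(0,R]$. For Lipschitz $\chi,\psi$, the boundary term of~\eqref{E:Q} equals $d\int_0^R\partial_y(Py^d\chi\psi)\dd y$, because $\rho(R)=1$. Expanding this derivative and using $2a+d\gamma=2(d-1)$, we get
\begin{equation}\label{E:Q2}
Q[\chi,\psi]=\int_0^R\bigl(Py^{d-1}D\chi\,D\psi-wy^d\chi\psi\bigr)\dd y.
\end{equation}
Let $F:=PD\nu$. Up to sign, this is the Lagrangian pressure perturbation of the marginal mode.

\begin{lemma}[The marginal mode in Milne's variables]\label{L:nu}
The functions $\nu$ and $F$ belong to $C^1[0,R]$, and
\begin{equation}\label{E:nu}
\nu=\frac1\kappa\Bigl(\frac au-b\Bigr),\qquad F=-\frac{PY}{\kappa u},\qquad\partial_yF=-w\nu.
\end{equation}
For $0<r\le R$ and Lipschitz $\chi$,
\begin{equation}\label{E:green}
\int_0^r\bigl(Py^{d-1}D\nu\,D\chi-wy^d\nu\chi\bigr)\dd y=F(r)r^d\chi(r).
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{E:scale}, $\kappa\partial_\kappa m=(bu-a)m$, which gives the formula for $\nu$. It is $C^1$ up to the centre because $1/u=\rho(y)^{-1}\int_0^1t^{d-1}\rho(ty)\dd t$. By~\eqref{E:milne} and~\eqref{E:ab},
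\[
\kappa D\nu=d\Bigl(\frac au-b\Bigr)-\frac au(d-u-v)=\frac{av}u-1,
\]
which gives the formula for $F$. Next, $\dot P=-\gamma vP$, and the logarithmic $\tau$-derivative of $Pv/u$ is $2u-2(d-1)$. Therefore
\[
\kappa\dot F=Pv\Bigl(2a-\frac{2(d-1)a}u+\gamma\Bigr)=-2(d-1)Pv\,\kappa\nu.
\]
Since $yw=2(d-1)Pv$, this says $\partial_yF=-w\nu$, and the right side is continuous on $[0,R]$. The integrand in~\eqref{E:green} is thus $\partial_y(Fy^d\chi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:count}]
(i) Up to equivalent norms, $L_\kappa$ and $H_\kappa$ are the radial parts of $L^2$ and $H^1$ of a ball in $\R^{d+2}$. So $H_\kappa$ is densely and compactly embedded in $L_\kappa$, Lipschitz functions are dense in $H_\kappa$, and $\chi\mapsto\chi(R)$ is bounded on $H_\kappa$. By~\eqref{E:hydro}, $|\partial_y\rho^\gamma|\le Cy$. Hence, for large $\alpha$, the form $Q+\alpha\langle\cdot,\cdot\rangle_{L_\kappa}$ is an equivalent inner product on $H_\kappa$.

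Under these conditions the spectral theorem for forms~\cite[Theorems VIII.15 and XIII.64]{RS} provides an orthonormal basis $(e_n)$ of $L_\kappa$ consisting of eigenfunctions, with real eigenvalues $\mu_n\to\infty$, such that $Q[\chi,\chi]=\sum_n\mu_n\langle\chi,e_n\rangle_{L_\kappa}^2$ on $H_\kappa$. So $Q$ is negative definite on the span of the $e_n$ with $\mu_n<0$, and non-negative on its $L_\kappa$-orthogonal complement. This proves~(i).

(ii) By~\eqref{E:nu} and~\eqref{E:surface},
\[
F(R)R^d=-\gamma R^d\,\frac vu\,\frac{M'}M=-\frac{MM'}{4\pi R^{d-2}}.
\]
So~\eqref{E:marg} is~\eqref{E:green} with $r=R$, extended by density. If $M'=0$, then $\nu$ is in the kernel, and it is non-zero because $\nu(0)=-1/(d\kappa)$. Conversely, an element $\chi$ of the kernel solves a regular second order ODE on $(0,R]$ with the Robin condition at $R$, so it is determined by $\chi(R)$. The kernel is thus at most one-dimensional. If it contains some $\chi\ne0$, then $\chi(R)\ne0$, and~\eqref{E:marg} forces $M'=0$.
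\end{proof}

\subsection{Proof of Theorem~\ref{T:TPP}}\label{S:TPP}

The main step is the computation of the Morse index of a single star.

\begin{proposition}[Morse index]\label{P:index}
If $(1,\kappa)$ contains exactly $N$ turning points, then $n^-(\cL_\kappa)=N$.
\end{proposition}

\begin{proof}
As $y$ runs through $(0,R)$, the variable $\tau$ runs through the values $\tau_{\tilde\kappa}$ with $1<\tilde\kappa<\kappa$. By~\eqref{E:nu}, $F$ therefore has exactly $N$ zeros $y_1<\dots<y_N$ in $(0,R)$. Put $y_0:=0$ and $y_{N+1}:=R$. We have $F(0)\neq0$, and by Lemma~\ref{L:trans} all zeros of $F$ in $(0,R]$ are simple. Since $\partial_yF=-w\nu$, it follows that $\nu(y_j)\ne0$ for $1\le j\le N$.

\emph{Step 1: $n^-\ge N$.} For $1\le j\le N$, displace the core $y\le y_j$ by the marginal mode and the envelope incompressibly:
\[
\chi_j:=\frac{\nu}{y_j^d\,\nu(y_j)}\quad\text{on }[0,y_j],\qquad\chi_j:=y^{-d}\quad\text{on }[y_j,R].
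\]
These functions are Lipschitz. The core contributes nothing to $Q[\chi_j,\chi]$, by~\eqref{E:green} and $F(y_j)=0$. In the envelope $D\chi_j=0$. So~\eqref{E:Q2} gives $Q[\chi_j,\chi]=-\int_{y_j}^Rw\chi\dd y$ for Lipschitz $\chi$. In particular $Q[\chi_j,\chi_i]=-\int_{y_j}^Rwy^{-d}\dd y$ for $i\le j$. Thus, for $\chi=\sum_jc_j\chi_j$,
\[
Q[\chi,\chi]=-\sum_{j=1}^N(c_1+\dots+c_j)^2\int_{y_j}^{y_{j+1}}wy^{-d}\dd y,
\]
which is negative unless all $c_j$ vanish.

\emph{Step 2: $n^-\le N$.} Let $\chi$ be Lipschitz, and suppose that
\[
G(y):=\int_y^Rw(t)\chi(t)\dd t
\]
vanishes at $y_1,\dots,y_N$. We claim that $Q[\chi,\chi]\ge0$. Since also $G(R)=0$, every zero of $F$ is a zero of $G$. These zeros of $F$ being simple, $h:=G/F$ extends continuously to $[0,R]$. On each interval $(y_j,y_{j+1})$ we have $PhD\nu=G$ and $\partial_y(hG)=w(h^2\nu-2h\chi)$. Hence, almost everywhere,
\begin{align*}
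Py^{d-1}(D\chi-hD\nu)^2&=Py^{d-1}(D\chi)^2-2G\,\partial_y(y^d\chi)+hG\,\partial_y(y^d\nu),\\
wy^d(\chi-h\nu)^2&=wy^d\chi^2+y^d\nu\,\partial_y(hG),\\
\partial_y\bigl[y^dG(2\chi-h\nu)\bigr]&=2G\,\partial_y(y^d\chi)-2wy^d\chi^2-\partial_y(y^d\nu\,hG).
\end{align*}
The right sides add up to $Py^{d-1}(D\chi)^2-wy^d\chi^2$, the integrand of~\eqref{E:Q2}. The square bracket is continuous and vanishes at $y_0,\dots,y_{N+1}$. Integrating, we obtain
\[
Q[\chi,\chi]=\int_0^R\bigl(Py^{d-1}(D\chi-hD\nu)^2+wy^d(\chi-h\nu)^2\bigr)\dd y\ge0.
\]

Suppose $Q$ were negative definite on a subspace of dimension $N+1$. By density we could take this subspace to consist of Lipschitz functions. It would then contain a non-zero $\chi$ satisfying the $N$ linear conditions $G(y_j)=0$, contrary to the claim.
\end{proof}

It remains to count the zeros of $Y$ and to find where $\cC$ ends. We begin with the middle range of $\gamma$.

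\begin{lemma}[The arc]\label{L:arc}
Let $\gamma_\sharp\le\gamma<\gamma_*$. Then $\cC$ is a simple arc tending to the origin at both ends, with exactly one turning point. If $\gamma=\gamma_\sharp$, then~\eqref{E:explicit} holds.
\end{lemma}

\begin{proof}
Let $\ell:=\frac ud+\frac v{d+2}-1$. Since $\gamma_\sharp-1=\frac{d-2}{d+2}$, the system~\eqref{E:milne} can be written as
\begin{equation}\label{E:ell}
\dot u=-u\Bigl(d\ell+\frac{2v}{d+2}\Bigr),\qquad\dot v=v\Bigl((d-2)\ell+\frac{2u}d+(\gamma-\gamma_\sharp)v\Bigr).
\end{equation}
It follows that
\[
\dot\ell+\bigl(u-(\gamma_\sharp-1)v\bigr)\ell=\frac{\gamma-\gamma_\sharp}{d+2}\,v^2\ge0.
\]
So $m_*\rho_*^{\gamma_\sharp-1}\ell$, evaluated at $e^\tau$, is non-decreasing in $\tau$. It tends to $0$ as $\tau\to-\infty$. Thus $\ell\ge0$, and $\ell\equiv0$ if $\gamma=\gamma_\sharp$.

By~\eqref{E:ell}, $u$ is strictly decreasing and $v$ is strictly increasing. Moreover $\mathrm d\ln u/\mathrm d\ln\kappa=\dot u/(uv)\le-2/(d+2)$ along $\tau=\tau_\kappa$, so $u(\tau_\kappa)\le d/x$ with $x=\kappa^{2/(d+2)}$. Therefore $\kappa M'/M=u/v-a$ decreases strictly from $+\infty$ to $-a<0$. Hence there is exactly one turning point, and $M\to0$ as $\kappa\to\infty$. Then also $R^d=uM/4\pi\to0$. As $\kappa\searrow1$ we have $S_\kappa\to0$, so $(R,M)\to(0,0)$ by~\eqref{E:RM}. The curve is simple because $4\pi R^d/M=u$ is strictly monotone.

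If $\gamma=\gamma_\sharp$, then $\ell\equiv0$ gives $u=d/x$ and $v=(d+2)(1-1/x)$. As $a=\frac{d-2}{d+2}$, we get $Y=2(d-1)/x-(d-2)$, which locates $\kappa_1$. The other two formulas follow from $R^2=\gamma uv/4\pi$ and $M=4\pi R^d/u$.
\end{proof}

For $\gamma\le\gamma_\sharp$ we introduce the constants
\[
k:=\frac ab>0,\qquad q:=\frac{\gamma-1}b\ge0,\qquad\delta:=k-q=d+2-\frac4{2-\gamma}\ge0.
\]
Here $\delta=0$ only for $\gamma=\gamma_\sharp$. From $k+q=d-2$ and $q+2=1/b$ we find
\begin{equation}\label{E:disc}
\delta^2-8k=(d-2)^2-4k(q+2)=\frac{\cD}{(2-\gamma)^2}.
\end{equation}
If $\cD\ge0$, then $\delta^2\ge8k$, so $\delta>0$ and $\delta^2\ge8\delta$. Thus
\begin{equation}\label{E:ten}
\gamma\le\gamma_\sharp\ \text{ and }\ \cD\ge0\qquad\Longrightarrow\qquad8\le\delta\le d-2.
\end{equation}

\begin{lemma}[Focus and node]\label{L:tail}
Let $\gamma<\gamma_\sharp$. Then $(R_\kappa,M_\kappa)\to(R_\infty,M_\infty)$ as $\kappa\to\infty$.
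\begin{enumerate}[(a)]
\item If $\cD<0$, the limit is a stable focus, $\cC$ spirals into it, and there are infinitely many turning points.
\item If $\cD\ge0$, the limit is a stable node, $X>0$ and $Y>0$ everywhere, and the unit tangent of $\cC$ converges.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s:=R^2/R_\infty^2=buv/k$. By~\eqref{E:surface}, $(s,X)$ are smooth coordinates on the open $(R,M)$-quadrant, and the rest point is $(s,X)=(1,0)$. By~\eqref{E:milne}, $\dot X=-b\dot v=-ks+(1-X)(k+qX)$. So the system becomes
\begin{equation}\label{E:sX}
\dot s=2sX,\qquad\dot X=k(1-s)-\delta X-qX^2,
\end{equation}
and our orbit tends to $(0,1)$ as $\tau\to-\infty$. The linearisation at $(1,0)$ has characteristic polynomial $\lambda^2+\delta\lambda+2k$. By~\eqref{E:disc}, the rest point is a stable focus if $\cD<0$ and a stable node if $\cD\ge0$.

\emph{Step 1: convergence.} Let
\[
V(s):=k\int_1^st^{q-1}(t-1)\dd t,\qquad E:=s^qX^2+V(s).
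\]
Then~\eqref{E:sX} gives $\dot E=-2\delta s^qX^2$. The function $V$ decreases on $(0,1]$ from $V(0+)\in(0,\infty]$ to $0$, and then increases to $\infty$. As $\tau\to-\infty$ we have $E\to V(0+)$, both being infinite when $q=0$. Since $X\ne0$ at early times, $E(\tau_0)<V(0+)$ for any $\tau_0\in I$. For $\tau\ge\tau_0$ the orbit thus stays in $\{E\le E(\tau_0)\}$, a compact subset of the half-plane $s>0$. In particular $v$ is bounded. As $\ln\kappa=\int_{-\infty}^{\tau_\kappa}v\dd\tau$ is unbounded, $I=\R$.

LaSalle's principle states that a forward orbit confined to a compact set, on which $\dot E\le0$, approaches the largest invariant subset of $\{\dot E=0\}$. Here $\{\dot E=0\}=\{X=0\}$, on which $\dot X=k(1-s)$. So the orbit converges to $(1,0)$.

\emph{Step 2: the focus.} Let $\cD<0$, let $A$ be the Jacobian of~\eqref{E:planar} at the rest point, and let $z:=(R-R_\infty,M-M_\infty)$. Each of the vectors $\xi=z$ and $\xi=\dot z$ is nowhere zero and satisfies $\dot\xi=(A+o(1))\xi$ as $\tau\to\infty$. Its polar angle $\theta$ therefore obeys
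\[
\dot\theta=\det(e,Ae)+o(1),\qquad e=(\cos\theta,\sin\theta).
\]
As $A$ has no real eigenvector, $\det(e,Ae)$ has a fixed sign on the unit circle and is bounded away from zero. So $|\theta|\to\infty$. For $\xi=z$ this says that $\cC$ spirals. For $\xi=\dot z$ it shows that $\dot M$ vanishes infinitely often.

\emph{Step 3: the node.} Let $\cD\ge0$. On the maximal interval $(-\infty,\tau_1)$ where $s<1$, the ratio $\sigma:=X/(1-s)$ satisfies
\begin{equation}\label{E:sigma}
\dot\sigma=k-\delta\sigma+\bigl(2s-q(1-s)\bigr)\sigma^2.
\end{equation}
As $\tau\to-\infty$ we have $\sigma\to1$, and $1<\delta/4$ by~\eqref{E:ten}. The right side of~\eqref{E:sigma} equals $k>0$ at $\sigma=0$, and is less than $k-\delta^2/8\le0$ at $\sigma=\delta/4$. Hence $0<\sigma<\delta/4$ on $(-\infty,\tau_1)$. If $\tau_1$ were finite, the orbit would reach the rest point $(1,0)$ at time $\tau_1$, which is impossible. So $X>0$ for all $\tau$.

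Since $Y\to d$ as $\tau\to-\infty$, a first zero of $Y$ would have $\dot Y\le0$. Lemma~\ref{L:trans} gives $\dot Y>0$ there. So $Y>0$ for all $\tau$.

Finally, at any zero of $\dot\sigma$ we have $\ddot\sigma=(q+2)\sigma^2\dot s>0$, so $\dot\sigma$ has at most one zero. Thus $\sigma$ is eventually monotone, and it converges. By~\eqref{E:sigma} its limit is a root of $2\sigma^2-\delta\sigma+k$, and so is non-zero. Then $\dot X/\dot s=(k/\sigma-\delta-qX)/(2s)$ converges, while $\dot s>0$. The unit tangent therefore converges in the coordinates $(s,X)$, and hence in the coordinates $(R,M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:TPP}]
\emph{Part (i).} Formula~\eqref{E:law} is Proposition~\ref{P:index} combined with Theorem~\ref{T:count}(i). By Lemma~\ref{L:trans}, $(M'R')'=M''R'>0$ at a turning point. So $M'R'$ passes from negative to positive there, and $i_\kappa$ from $0$ to $1$.

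\emph{Part (iii).} Lemmas~\ref{L:arc} and~\ref{L:tail}, with~\eqref{E:surface}, describe $\cC$ and give the number of turning points. The claims about $n^u$ follow from~\eqref{E:law}.

\emph{Part (ii).} If $\gamma\ge\gamma_*$, then $a\le0$ and $Y\ge u>0$. So $M'>0$, and $n^u=0$ by~\eqref{E:law}. In case~(b) a turning point exists by part~(iii), and there is a first one, $\kappa_1$, by Lemma~\ref{L:trans}. Since $M'>0$ on $(1,\kappa_1)$ and $M''R'>0$ at $\kappa_1$, both $M''(\kappa_1)$ and $R'(\kappa_1)$ are negative. The values of $n^u$ are given by~\eqref{E:law}. The statement about $d<10$ is~\eqref{E:ten}.
\end{proof}

\end{document}
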